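\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Polygonal billiards, barcodes and Hofer's geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berezovik, Kliakhandler, Ostrover and Polterovich realized the billiard in a convex polygon as a limit of smooth billiards in Hofer's metric, and asked what this limit means dynamically. We prove three results which hold for every convex polygon. Only finitely many convex bodies have a billiard that is approximately conjugate, in Hofer's metric, to that of the polygon, and only finitely many share its barcodes. The barcodes determine the number of families of periodic trajectories of each period and length. Finally, every sequence of smooth convex tables converging to the polygon carries periodic trajectories which equidistribute in the phase space.
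\end{abstract}

\maketitle

\section{Introduction}

This paper is about the billiard in a convex polygon $P$, viewed as a limit of billiards in smooth convex tables. A smooth table $K$ gives an area-preserving map $\psi_K$ of the annulus. Berezovik, Kliakhandler, Ostrover and Polterovich~\cite{BKOP} constructed tables $K_i\to P$ for which the maps $\psi_{K_i}$ form a Cauchy sequence in Hofer's metric. They asked how the dynamics of $\psi_{K_i}$ is related to that of the polygon, and what can be read from the limiting barcodes, in particular whether one can read the lengths and multiplicities of periodic trajectories~\cite[Questions 6.4 and 6.5]{BKOP}. We address these questions with no rationality or genericity assumption on $P$. The barcodes we use are those of the generating functions considered in~\cite[Section 6]{BKOP}.

Our first result is that the approximating billiards forget all invariant sets of the polygon. For \emph{any} sequence of smooth tables $K_i\to P$, there are periodic trajectories in $K_i$ which equidistribute with respect to the Liouville measure (Theorem~\ref{thm:equi}). This holds even for a rectangle, where each trajectory has at most four directions. Moreover, all tables close to an $m$-gon have topological entropy at least $(\log 2)/m$ (Corollary~\ref{cor:entropy}), although the entropy of the polygon is zero~\cite{Katok}. Ergodicity is known for generic polygons~\cite{KMS}, density of periodic trajectories for rational polygons~\cite{BGKT}, and dense trajectories for generic convex bodies~\cite{Gruber}. In our theorem both the polygon and the smoothing are arbitrary.

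The barcodes, on the other hand, remember the periodic trajectories of the polygon. An explicit formula recovers from them the number of families of any given period and length (Theorem~\ref{thm:count}).

Our main result is a rigidity theorem. Up to congruence, only finitely many convex bodies have the same barcodes as $P$, and only finitely many have a billiard which is approximately conjugate to that of $P$ in Hofer's metric (Theorem~\ref{thm:finite}). Thus, in the Hofer completion, the closure of a conjugacy class contains only finitely many polygons. This answers, up to finite ambiguity, a polygonal version of Guillemin's question whether the conjugacy class of a billiard map determines the table. We do not prove uniqueness. For smooth tables, marked length isospectral sets are compact~\cite{Vig}, and axially symmetric tables near the disc are spectrally rigid in their class~\cite{DKW}. For polygons, the closest result we know is the rigidity of the set of bounce sequences~\cite{DELS}. There the labels of the sides are part of the data, whereas an approximate conjugacy carries no labels, and the conjugating maps need not converge.

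Both equidistribution and rigidity come from one fact about polygons. Allow a ball which hits a vertex to reflect in a line that touches the polygon only at this vertex. Then any generalized diagonal can be continued to any other one (Theorem~\ref{thm:trans}).

Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:trans} proves this fact. Sections~\ref{sec:smooth}, \ref{sec:count} and~\ref{sec:finite} treat equidistribution, counting and rigidity. Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{table} is a plane convex body with smooth boundary of positive curvature. Convergence of convex bodies is in the Hausdorff metric. Whenever Hofer's metric is involved, tables have perimeter $1$ and a marked boundary point.

We use the notation of~\cite{BKOP}. The map $\psi_K$ acts on $A=S^1\times(-1,1)$, where $q\in S^1=\R/\Z$ is the arc length and $p$ is the cosine of the angle with the boundary. The group $\Symp(A,\partial A)$ consists of the symplectomorphisms of $A$ which extend continuously by the identity to $\partial A$. A \emph{Hamiltonian path} is a smooth path in this group, continuous on $\bar A\times[0,1]$, whose Hamiltonian $H_s$ extends continuously by zero to $\partial A\times[0,1]$. Its length is $\int_0^1(\max H_s-\min H_s)\,ds$, and $d_H$ is the resulting distance.

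\begin{definition}
Convex bodies $K$ and $L$ are \emph{approximately conjugate} if there are tables $K_i\to K$ and $L_i\to L$ and maps $\Phi_i\in\Symp(A,\partial A)$ such that
\[
d_H(\psi_{L_i},\Phi_i\psi_{K_i}\Phi_i^{-1})\to0 .
\]
\end{definition}

Conjugations are isometries of $d_H$. So two polygons are approximately conjugate if the Hofer limit assigned in~\cite{BKOP} to one of them lies in the closure of the conjugacy class of the other.

\begin{definition}
For a convex body $K$ and $n\ge2$, the \emph{generating function} is
\[
F_{K,n}\colon(\partial K)^n\to\R,\qquad F_{K,n}(x)=\sum_{i\in\Z/n}\|x_{i+1}-x_i\| .
\]
We write $\C_n(K)$ for the barcode of the filtration $\{F_{K,n}<t\}$, with rational coefficients.
\end{definition}

By the stability theorem~\cite{PRSZ}, if $K_i\to K$ then $\C_n(K_i)\to\C_n(K)$ in the bottleneck distance. We shall detect endpoints of bars by a local condition.

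\begin{definition}
Let $B>0$. A number $t$ is a \emph{$B$-essential value} of a continuous function $F$ on a manifold if the inclusion induces a nonzero map
\[
H_*(\{F<t+B\},\{F<t-3B\})\to H_*(\{F<t+3B\},\{F<t-B\}).
\]
\end{definition}

If $|G-F|\le B$, this map factors through $H_*(\{G<t+2B\},\{G<t-2B\})$, so the latter group is nonzero. In particular, the barcode of $F$ has an endpoint within $2B$ of $t$.

\begin{definition}\label{def:visible}
A number $t$ is a \emph{visible value} of a convex body $K$ if the following holds for some $n$. The set $\{x\in(\partial K)^n: x_i\ne x_{i+1}\text{ for all }i\}$ contains compact connected oriented submanifolds $D^-$ and $D^+$, possibly with boundary, which meet transversally at a single interior point and satisfy
\[
F_{K,n}\le t\text{ on }D^-,\quad F_{K,n}<t\text{ on }\partial D^-,\qquad F_{K,n}\ge t\text{ on }D^+,\quad F_{K,n}>t\text{ on }\partial D^+ .
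\]
\end{definition}

\begin{remark}\label{rem:visible}
Let $B$ be so small that $|F_{K,n}-t|\ge4B$ on $\partial D^\pm$. Let $F$ be a continuous function on any manifold containing a neighborhood of $D^-\cup D^+$ as an open subset. If $|F-F_{K,n}|<B$ on $D^-\cup D^+$, then $t$ is a $B$-essential value of $F$. Indeed, $D^-$ is a relative cycle of the first pair, and the intersection number with $D^+$ is well defined on the homology of the second pair.
\end{remark}

From now on $P$ is a convex polygon, and $\theta_v<\pi$ is its angle at a vertex $v$. A \emph{trajectory} in $P$ is a billiard trajectory which avoids the vertices. Its \emph{itinerary} is the sequence of sides it hits. A \emph{diagonal} is an oriented billiard path which starts and ends at vertices and meets no vertex in between. It may have any number of reflections, and the oriented sides count as diagonals.

\begin{definition}
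Let a diagonal $\gamma$ end at $v$, and let $\gamma'$ start at $v$. Let $\phi,\phi'\in[0,\theta_v]$ be the angles which their segments at $v$ make with one fixed side at $v$. The pair $(\gamma,\gamma')$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
|\phi+\phi'-\theta_v|<\pi-\theta_v .
\end{equation}
A \emph{chain} is a sequence of diagonals in which all consecutive pairs are admissible. A \emph{closed chain} is a cyclic sequence with this property.
\end{definition}

If the common point of the two segments moves from $v$ along one of the two sides, the sum of their lengths changes at the rate
\begin{equation}\label{eq:rates}
-\cos\phi-\cos\phi'\qquad\text{or}\qquad-\cos(\theta_v-\phi)-\cos(\theta_v-\phi').
\end{equation}
The sum of these two numbers is always negative. Admissibility means that both are negative.

\begin{lemma}\label{lem:visible}
The length of a closed chain is a visible value of $P$. A convex body which is not a polygon has infinitely many visible values in a bounded interval.
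\end{lemma}

\begin{proof}
The vertices and reflection points of a closed chain form a point of $(\partial P)^n$. Center coordinates $(u,y)$ at this point, where $u$ corresponds to the vertices and $y$ to the reflection points. By~\eqref{eq:rates}, the function $F_{P,n}(u,0)$ has a strict local maximum at $0$. By unfolding each diagonal to a straight segment, $F_{P,n}(0,y)$ has a strict minimum at $0$. Take for $D^-$ and $D^+$ small discs in these two coordinate planes.

Let $K$ be a convex body which is not a polygon, and let $t_n$, $n\ge3$, be the largest perimeter of an inscribed convex polygon with at most $n$ vertices. The sequence $t_n$ is bounded and strictly increasing, and every maximizer has $n$ distinct vertices. So the maximizers form a compact subset of the open set of cyclically ordered tuples of distinct points. Take for $D^-$ a component of a small compact neighborhood of this subset, and for $D^+$ a maximizer in it.
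\end{proof}

Number the vertices cyclically. The \emph{defect} of $v_i$ is
\[
\|v_{i-1}-v_i\|+\|v_i-v_{i+1}\|-\|v_{i-1}-v_{i+1}\|>0 .
\]

\begin{lemma}\label{lem:skip}
Let $v_1$ be a vertex of least defect. Go around $\partial P$ several times, and on each lap either follow $v_0v_1v_2$ or take the chord $v_0v_2$. The result is a closed chain.
\end{lemma}

\begin{proof}
Two consecutive sides have $\phi+\phi'=\theta_v$, so they are admissible. By symmetry it remains to treat the pair $(v_{-1}v_0,v_0v_2)$. The function $f(z)=\|v_{-1}-z\|+\|z-v_2\|$ is convex on $[v_{-1},v_0]$ and strictly convex on $[v_0,v_1]$. We have $f(v_{-1})<f(v_0)$, and $f(v_1)\le f(v_0)$ by the choice of $v_1$. Hence $f$ has negative derivative at $v_0$ along both sides.
\end{proof}

Let $\Spec(P)$ consist of $0$, the lengths of periodic trajectories, and all finite sums of lengths of diagonals. A billiard path of bounded length has a bounded number of reflections, and the length of a periodic trajectory, or of a diagonal with given ends, is determined by its itinerary. Thus there are finitely many diagonals of bounded length, and \emph{$\Spec(P)$ has finitely many points in every bounded interval}.

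Let $x\in(\partial P)^n$ and $F_{P,n}(x)>0$. A \emph{cluster} of $x$ is a maximal cyclic interval of indices on which $x_i$ is constant. A cluster located inside a side is \emph{balanced} if the incoming and outgoing unit velocities have the same component along this side. The path then either reflects or runs straight along the side.

\begin{remark}\label{rem:balanced}
Suppose that all clusters of $x$ other than those at vertices are balanced. If the path runs along a side, it must do so from one end of the side to the other. Hence, if there are no vertex clusters, $x$ is a periodic trajectory with some points repeated. If there are $r\ge1$ vertex clusters, the path consists of $r$ diagonals. In both cases $F_{P,n}(x)\in\Spec(P)$.
\end{remark}

\section{A transitivity theorem}\label{sec:trans}

\begin{theorem}\label{thm:trans}
For any two diagonals $\gamma,\gamma'$ of a convex polygon there is a chain which begins with $\gamma$ and later reaches $\gamma'$.
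\end{theorem}

We work on the sphere $\Sigma$ glued from two copies of $P$. It is flat away from the vertices, and its geodesics project to billiard paths. The directions at a vertex $v$ form a circle $\Lambda_v=\R/2\theta_v\Z$, oriented counterclockwise, in which $\pm\phi$ project to the angle $\phi$. The direction of a geodesic arriving at $v$ means the direction from $v$ back along it.

The directions of geodesics from $v$ to vertices form a countable set. This set is dense in $\Lambda_v$. Otherwise an infinite open sector would be isometrically immersed in the complement of the vertices, which is impossible because it contains a disc of radius greater than the diameter of $\Sigma$. Put $\tau=\pi-\max_v\theta_v$.

\begin{lemma}\label{lem:arc}
Let one diagonal arrive at $v$ and another leave $v$. If their directions are joined in $\Lambda_v$ by a monotone path whose length lies in $(\pi-\tau,\pi)$, then the pair is admissible.
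\end{lemma}

\begin{proof}
Suppose not. Exchanging the two sides if necessary, we have $\phi+\phi'\ge\pi$. The length of the path has the form $|\phi\pm\phi'+2k\theta_v|$ with $k\in\Z$. Among these numbers, $|\phi-\phi'|$ and $2\theta_v-\phi-\phi'$ are at most $\theta_v\le\pi-\tau$, and all others are at least $\phi+\phi'\ge\pi$.
\end{proof}

Next we replace a geodesic by a nearby chain. Fix $r>0$ such that the $r$-neighborhoods of the vertices in $\Sigma$ are disjoint cones, and let $0<\epsilon<\min(r/2,r\tau/4)$. Let $z$ be a unit speed geodesic avoiding the vertices. A \emph{pin} of $z$ is a point $(s,y)\in\R\times(-\epsilon,\epsilon)$ such that the perpendicular to $z$ at $z(s)$ hits a vertex at signed distance $y$. It is a \emph{left} pin if $y>0$ and a \emph{right} pin if $y<0$. A passage through one of the cones gives at most one pin, so the times of different pins differ by at least $r$.

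Split the sequence of pins into \emph{runs}, that is, maximal blocks of consecutive pins on the same side. In each finite run select a pin with least $|y|$. Join the selected pins of consecutive runs by straight segments in the $(s,y)$-plane, and call the result a \emph{zigzag}. These segments are diagonals of empty rectangles, as are the edges of veering triangulations in~\cite{Gueritaud}.

\begin{lemma}\label{lem:zigzag}
The normal exponential map of $z$ takes a zigzag to a chain. This chain stays within $\epsilon$ of $z$, and its direction differs from that of $z$ by at most $2\epsilon/r$.
\end{lemma}

\begin{proof}
Cut the strip $|y|<\epsilon$ along the vertical slits which go from the pins away from the axis. On the complement, the normal exponential map is a local isometry which avoids the vertices. Consider a segment from a selected left pin $(s_1,y_1)$ to the next selected pin $(s_2,y_2)$. Every pin at an intermediate time has $y\ge y_1$ or $y\le y_2$. So the open segment misses all slits, and it gives a diagonal. Its slope is nonzero and at most $2\epsilon/r$ in absolute value. The same holds for a segment starting at a right pin.

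Both segments at a selected pin leave it towards the axis. The sector between them contains no part of the slit, and its angle lies in $[\pi-4\epsilon/r,\pi)$. Lemma~\ref{lem:arc} applies.
\end{proof}

\begin{lemma}\label{lem:return}
For every open interval $U\subset\Lambda_v$ there is a chain which leaves $v$ with direction in $U$ and arrives at $v$ with direction in $U-\pi$.
\end{lemma}

\begin{proof}
Let $U_0$ be the middle third of $U$, and choose $\epsilon$ with $4\epsilon/r<|U_0|$. Take a geodesic from $v$ to a vertex with direction in $U_0$, and turn it slightly to the left. We obtain an open interval $U_1\subset U_0$ of outgoing rays which have a right pin. In the same way we find an open interval $U_2\subset U_1$ such that the rays arriving with direction in $U_2-\pi$ have a right pin. Choose $a\in U_2$ such that neither the outgoing ray with direction $a$ nor the incoming ray with direction $a-\pi$ meets a vertex at a nonzero time. Let both right pins occur at times in $(-T,T)$. On this time interval the pins of the two rays have $|y|$ bounded away from zero.

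The union of these two rays is a limit of geodesics which pass close to $v$ and leave it on their left. Hence there is a nonempty open set $\mathcal U$ of unit vectors whose geodesics have the following properties. They have a left pin at $v$ near time $0$, with direction within $\epsilon/r$ of $a$. They have right pins before and after it, at times in $(-T,T)$. The pin at $v$ is closer than all other pins between these two. It is therefore the selected pin of its run.

Almost every geodesic avoids the vertices, and the geodesic flow preserves a finite measure. By Poincar\'e recurrence, some such geodesic visits $\mathcal U$ at two times differing by more than $2T$. Its zigzag between the two pins at $v$ is the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $\gamma$ end at $v$. Let $O\subset\Lambda_v$ be the largest open set such that all diagonals leaving $v$ with direction in $O$ can be reached from $\gamma$. It is nonempty, since~\eqref{eq:adm} holds for $\phi'$ close to $\theta_v-\phi$.

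Let $a\in O$. Apply Lemma~\ref{lem:return} to a short interval $U\subset O$ around $a$. It continues $\gamma$ to a diagonal arriving at $v$ with direction arbitrarily close to $a-\pi$. By Lemma~\ref{lem:arc}, $(a-\tau,a)\subset O$. Since $\Lambda_v$ is a circle, $O=\Lambda_v$.

Thus we can reach every diagonal leaving $v$, including the side which leads to the next vertex. Repeat the argument there.
\end{proof}

The following consequence is proved in the manner of Liv\v sic's theorem~\cite{Livsic}. Consider the free abelian group generated by the diagonals. Identify a closed chain with the sum of its terms, and let $Z$ be the subgroup generated by closed chains. Write $\bar\gamma$ for $\gamma$ traversed backwards.

\begin{corollary}\label{cor:livsic}
For every diagonal $\gamma$ we have $\gamma+\bar\gamma\in Z$.
\end{corollary}

\begin{proof}
Fix a diagonal $\gamma_0$. Given $\gamma$, choose a chain $\gamma_0,\dots,\gamma_k,\gamma$ and put $b(\gamma)=\gamma_0+\dots+\gamma_k \bmod Z$. This does not depend on the choice, because all such chains can be closed by the same chain from $\gamma$ to $\gamma_0$. For an admissible pair $(\gamma,\gamma')$ we get
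\[
b(\gamma')=b(\gamma)+\gamma \mod Z .
\]
So two diagonals with a common predecessor have the same value of $b$. By~\eqref{eq:adm} and the density of directions, two diagonals leaving $v$ have a common predecessor if their angles differ by less than $\tau$. Using density again, we see that $b(\gamma)$ depends only on the initial vertex of $\gamma$. If $\gamma$ goes from $v$ to $v'$, then $\gamma=b(v')-b(v)$ and $\bar\gamma=b(v)-b(v')$ modulo $Z$.
\end{proof}

\section{Smooth tables close to a polygon}\label{sec:smooth}

A closed polygonal path $c$ defines a probability measure $\mu_c$ on $\R^2\times S^1$, the distribution of its position and direction with respect to arc length. Let $\mu_P$ be the normalized Lebesgue measure on $P\times S^1$.

\begin{theorem}\label{thm:equi}
Let $P$ be a convex polygon, and let $K_i\to P$ be any sequence of tables. There are periodic billiard trajectories $c_i$ in $K_i$ such that $\mu_{c_i}\to\mu_P$ weakly.
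\end{theorem}

\begin{remark}
The statement is false if $P$ is replaced by a table, because of Lazutkin's caustics~\cite{Lazutkin}.
\end{remark}

We need a shadowing lemma of a kind familiar from anti-integrable limits and collision chains~\cite{AA,BM}.

\begin{lemma}\label{lem:shadow}
Let $\mathcal D$ be a finite set of diagonals and let $\rho>0$. Every table $K$ sufficiently close to $P$ has the following property. For each closed chain with terms in $\mathcal D$, there is a periodic trajectory in $K$ whose successive reflection points are $\rho$-close to the successive vertices and reflection points of the chain.
\end{lemma}

\begin{proof}
Near a reflection point, write $\partial K$ as a graph over the side. Near a vertex, write it as a graph over the line perpendicular to the bisector. As $K\to P$ these graphs converge uniformly, and by convexity their derivatives converge locally uniformly away from the vertices. We get a coordinate $u_j$ for each visit of the chain to a vertex, and a vector of coordinates $y_j$ for the reflection points of each of its diagonals. Let $F$ be the perimeter, considered on the product of the intervals $|u_j|\le a$ and the balls $\|y_j\|\le R$.

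First let $K=P$. If $a$ and $R$ are small, admissibility gives
\[
u_j\,\partial_{u_j}F<0\qquad\text{for }|u_j|=a .
\]
For $u=0$, the length of the $j$-th piece is a convex function of $y_j$ with a strict minimum at $0$. So, if $a$ is small enough for the given $R$,
\[
\langle y_j,\nabla_{y_j}F\rangle>0\qquad\text{for }\|y_j\|=R .
\]
Each inequality involves only one diagonal or one admissible pair from $\mathcal D$, and derivatives of the boundary only away from the vertices. Hence all of them hold for $K$ in a neighborhood of $P$ which does not depend on the chain. For such a table, the continuous vector field $(-\nabla_uF,\nabla_yF)$ points outward on the boundary of the product. By Brouwer's theorem it has a zero, which is a periodic trajectory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Let $f\colon\Int P\times S^1\to\R^k$ be continuous with compact support. By Lemma~\ref{lem:shadow} and a diagonal argument, it suffices to show that $\int f\,d\mu_P$ belongs to the closure $E$ of the set of vectors $\int f\,d\mu_c$, where $c$ is a closed chain.

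The set $E$ is convex. Indeed, we may repeat two closed chains many times, in any proportion, and join them by two fixed chains given by Theorem~\ref{thm:trans}. By the ergodic theorem, the time average $f^*(z)$ exists along almost every geodesic $z$, and its mean is $\int f\,d\mu_P$. It is therefore enough to prove that $f^*(z)\in E$ for almost every $z$.

Periodic trajectories have countably many directions, so we may assume that $z$ is recurrent and not periodic. By a theorem of Galperin, Kr\"uger and Troubetzkoy~\cite{GKT}, a band of parallel trajectories with a common infinite forward itinerary consists of periodic trajectories. If $z$ had no left pins, or no right pins, after some time, it would belong to such a band. So for every small $\epsilon$ it has an infinite zigzag.

Some segment of $z$ contains four pins on alternating sides. This is an open condition, so by recurrence it holds for infinitely many disjoint segments of the same length. Each of them contains two consecutive complete runs, and hence a diagonal of the zigzag. There are finitely many diagonals of bounded length, so one of them occurs infinitely often. The parts of the zigzag between its first and later occurrences are closed chains. By Lemma~\ref{lem:zigzag} and the uniform continuity of $f$, the averages of $f$ over the long ones differ from $f^*(z)$ by an amount which tends to zero with $\epsilon$.
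\end{proof}

\begin{corollary}\label{cor:entropy}
If a table $K$ is sufficiently close to a convex $m$-gon, then $\psi_K$, acting on $\bar A$, has topological entropy at least $(\log 2)/m$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:skip} gives $2^k$ closed chains with $k$ laps, starting at $v_0$. Any two of them visit different vertices at some step not exceeding $km$. By Lemma~\ref{lem:shadow}, we obtain $2^k$ orbit segments of length $km$ which are separated by a constant independent of $k$.
\end{proof}

\section{Reading periodic trajectories from barcodes}\label{sec:count}

Let $N(j,t)$ be the number of words of length $j$ in the sides of $P$ which are itineraries of closed trajectories with $j$ reflections and length $t$. The trajectories need not be primitive. By unfolding, such a word corresponds to a single trajectory if $j$ is odd, and to an open interval of parallel trajectories if $j$ is even.

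Let $e_d(n,t)$ be the number of bars of degree $d$ in $\C_n(P)$ born at $t$, plus the number of bars of degree $d-1$ dying at $t$.

\begin{theorem}\label{thm:count}
For every convex polygon $P$, the barcodes $\C_n(P)$ are finite and have their endpoints in $\Spec(P)$. For every $t>0$ and every odd prime $k$,
\[
e_0(n,t)=\sum_{j\ \mathrm{odd}}\binom nj N(j,t),\qquad e_1(kn,kt)\equiv\sum_{j\ \mathrm{even}}\binom nj N(j,t)\pmod k .
\]
Consequently, the barcodes determine all the numbers $N(j,t)$.
\end{theorem}

Counting bars modulo a prime in order to discard free orbits of a cyclic action is an idea we take from Polterovich and Shelukhin~\cite{PS}.

\begin{proof}
Write $F=F_{P,n}$.

\emph{(a) A finite model.} A \emph{cell} of $(\partial P)^n$ is a product of closed sides and vertices. Its \emph{degree} is the number of vertex factors. The function $F$ is convex on each cell $c$. Let $\ell(c)$ be its minimum on $c$, and let $M(c)$ be the compact convex set where this minimum is attained.

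Let $\Q_Y$ denote the constant sheaf on $Y$, extended by zero. On $\partial P$ there is an exact sequence
\[
0\to\Q\to\bigoplus_{\text{sides }e}\Q_e\to\bigoplus_{\text{vertices }v}\Q_v\to0 .
\]
Taking exterior products, we obtain a resolution of the constant sheaf on $(\partial P)^n$ whose $d$-th term is $\bigoplus_{\deg c=d}\Q_c$. Restrict it to $\{F\le t\}$. Each set $c\cap\{F\le t\}$ is compact and convex, so $H^*(\{F\le t\})$ is computed by a complex with one generator for each cell with $\ell(c)\le t$. Decreasing $t$ corresponds to the natural projection. Thus the barcode is finite, and its endpoints are among the numbers $\ell(c)$. At a point of $M(c)$, a cluster inside a side can be moved in both directions, so it is balanced. By Remark~\ref{rem:balanced}, $\ell(c)\in\Spec(P)$.

Moreover, $e_d(n,t)$ is the dimension of the $d$-th cohomology of the subcomplex spanned by the cells with $\ell(c)=t$. Equivalently, it is the dimension of the hypercohomology $\mathbb H^d(\mathcal K)$ of the complex of acyclic sheaves
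\[
\mathcal K^d=\bigoplus_{\deg c=d,\ \ell(c)=t}\Q_{M(c)} .
\]
Let $\mathcal H^d$ be the cohomology sheaves of $\mathcal K$.

\emph{(b) The stalks.} Let $F(x)=t>0$. The stalk $\mathcal K_x$ is spanned by the cells $c\ni x$ on which $x$ minimizes $F$. By convexity, these are the cells on whose tangent cone the directional derivative of $F$ at $x$ is nonnegative. The distance between two distinct points of the plane is differentiable. Hence this derivative is a sum over the clusters of $x$, each term being a positively homogeneous function of the variables of one cluster. It follows that $\mathcal K_x$ is a tensor product of complexes, one for each cluster.

For a cluster inside a side, the factor is $\Q$ in degree $0$ if the cluster is balanced, and zero otherwise. Here we use that, by the triangle inequality, separating the points of a cluster cannot shorten the path.

For a cluster of size $j$ at a vertex, the factor is a subcomplex of $(\Q^2\to\Q)^{\otimes j}$. Up to a scalar, the only $0$-cocycle of the latter is the sum of all $2^j$ generators of degree $0$. By~\eqref{eq:rates}, moving the whole cluster along one of the two sides decreases $F$, so one of these generators is absent. Thus the factor has no cohomology in degree $0$. We conclude that $\mathcal H^d_x=0$ unless $x$ has at most $d$ vertex clusters and all its other clusters are balanced.

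\emph{(c) Degrees zero and one.} By (b),
\[
\mathcal H^0=\bigoplus_{\deg c=0,\ \ell(c)=t}\Q_{M(c)\cap\Int c}.
\]
A cell of degree $0$ is a word of length $n$ in the sides. Reduce it by merging cyclically consecutive equal letters. By Remark~\ref{rem:balanced}, the cell contributes exactly when the reduced word is the itinerary of a closed trajectory of length $t$. In this case $M(c)\cap\Int c$ is the family of all trajectories with this itinerary. A word is determined by its reduction and by the positions at which its letter changes. So the numbers of points and of open intervals that appear are, respectively,
\[
N_{\rm odd}(n,t)=\sum_{j\ \rm odd}\binom njN(j,t),\qquad N_{\rm ev}(n,t)=\sum_{j\ \rm even}\binom njN(j,t).
\]
The cohomology of $\mathcal H^0$ is the compactly supported cohomology of these sets. It has dimension $N_{\rm odd}(n,t)$ in degree $0$, dimension $N_{\rm ev}(n,t)$ in degree $1$, and vanishes in higher degrees. The hypercohomology spectral sequence gives
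\[
e_0(n,t)=N_{\rm odd}(n,t),\qquad e_1(n,t)=N_{\rm ev}(n,t)+\dim H^0(\mathcal H^1).
\]
If $\mathcal H^1_x\ne0$, then $x$ has exactly one vertex cluster. It is a diagonal from a vertex to itself, with some points repeated. There are finitely many such $x$, and the cyclic group $\Z/n$ acts on them freely, since it moves the vertex cluster. This action preserves $\dim\mathcal H^1_x$. Therefore
\begin{equation}\label{eq:modn}
e_1(n,t)\equiv N_{\rm ev}(n,t)\pmod n .
\end{equation}

\emph{(d) Iteration.} The shift by $n$ generates an action of $\Z/k$ on the words counted by $N_{\rm ev}(kn,kt)$. If $c$ is a fixed word, averaging gives a fixed point in the convex set $M(c)\cap\Int c$. Since $k$ is odd, the fixed words are thus exactly the $k$-th powers of the words counted by $N_{\rm ev}(n,t)$. So $N_{\rm ev}(kn,kt)\equiv N_{\rm ev}(n,t)$ modulo $k$, and~\eqref{eq:modn} gives the second formula.

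An integer is determined by its residues modulo all odd primes. The numbers $N(j,t)$ are now found by induction on $j$.
\end{proof}

\section{A finiteness theorem}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $P$ be a convex polygon. Up to congruence, there are only finitely many convex bodies $L$ which satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $\C_n(L)=\C_n(P)$ for all $n$;
\item[(ii)] $L$ and $P$ are approximately conjugate.
\end{itemize}
All of them are polygons.
\end{theorem}

The proof uses two lemmas. The first one is where Theorem~\ref{thm:trans} enters.

\begin{lemma}\label{lem:finite}
Let $S\subset\R$ have finitely many points in every bounded interval, and let $D>0$. Up to congruence, there are finitely many convex bodies of perimeter at most $D$ whose visible values all lie in $S$, and they are polygons.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:visible}, such a body is a polygon, and the lengths of its closed chains lie in $S$. By Lemma~\ref{lem:skip}, its least defect is a difference of two distinct points of $S\cap[0,D]$. So all defects are bounded below by a constant $\beta>0$ which depends only on $S$ and $D$. Then every side has length at least $\beta/2$, and the number of sides is bounded.

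Suppose that there are infinitely many such polygons $L_i$, no two of them congruent. After translating and passing to a subsequence, they all have $m$ vertices, and the vertices converge. Since the defects stay above $\beta$, the limit $L$ is a convex $m$-gon with all angles less than $\pi$.

The segment $\gamma$ between any two vertices of $L$ is a diagonal. By Corollary~\ref{cor:livsic},
\[
\gamma+\bar\gamma=\sum_\nu a_\nu c_\nu
\]
for finitely many closed chains $c_\nu$ and integers $a_\nu$. A diagonal persists, with the same itinerary, under a small motion of the vertices, and~\eqref{eq:adm} is an open condition. Hence the same identity holds in $L_i$ for large $i$. The length of $c_\nu$ in $L_i$ lies in $S$ and converges, so it is eventually constant. The same is then true of the length of $\gamma$. Thus all distances between vertices of $L_i$ are eventually constant, a contradiction.
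\end{proof}

The second lemma shows that lengths persist under perturbations which are small in Hofer's metric. For integers $0<w<n$, put
\[
X_{w,n}=\{(q_i)\in\R^{\Z}: q_{i+n}=q_i+w\}/\Z ,
\]
and let $X^\circ_{w,n}$ be the subset where $0<q_{i+1}-q_i<1$ for all $i$. In arc-length coordinates, the sets $X^\circ_{w,n}$ are the components of the space of $n$-tuples of boundary points with distinct neighbors.

\begin{lemma}\label{lem:hofer}
Let $K$ and $L$ be tables with $d_H(\psi_L,\Phi\psi_K\Phi^{-1})<\eta$ for some $\Phi\in\Symp(A,\partial A)$. For every compact $\mathcal N\subset X^\circ_{w,n}$ there is a smooth function $F$ on $X_{w,n}$, equal to $F_{L,n}$ on $\mathcal N$, with the following property. Every $n\eta$-essential value of $F$ lies within $4n\eta$ of the length of an $n$-periodic trajectory in $K$.
\end{lemma}

\begin{proof}
Let $k_s\circ\psi_L$ be a Hamiltonian path of length less than $\eta$ from $\psi_L$ to $\Phi\psi_K\Phi^{-1}$, with Hamiltonian $H_s$. Since $H_s$ vanishes on $\partial A$, we have $\int_0^1\max|H_s|\,ds<\eta$. Lift the maps to the universal cover so that $k_s$ is the identity on both boundary lines, and $\psi_L(q,p)=(q',p')$ has $0<q'-q<1$. If $h(q,q')$ is the length of the chord of $L$, then
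\begin{equation}\label{eq:twist}
p=-\partial_1h,\qquad p'=\partial_2h,\qquad\partial_1\partial_2h>0 .
\end{equation}
A \emph{$(w,n)$-orbit} is an orbit which is translated by $(w,0)$ after $n$ steps.

\emph{(a) Cutting off.} We have no control of the derivatives of $H_s$ near $\partial A$, so a cutoff may create periodic orbits. We prevent this by adding a strong twist. The following choices are made in order.

Fix a small $\delta>0$. Choose $\sigma>0$ with $|\partial_2h|\le1-2\sigma$ for $\delta/2\le q'-q\le1-\delta/2$, and put $A'=\{|p|\le1-\sigma\}$. Multiply $H_s$ by a function with values in $[0,1]$, compactly supported in $A$ and equal to $1$ near $\bigcup_sk_s(A')$. The resulting Hamiltonian $\widetilde H_s$ generates an isotopy $\tilde k_s$ of $S^1\times\R$ which agrees with $k_s$ on $A'$. Let $M$ bound the displacement of the lifted $q$-coordinate under all $\tilde k_s$, and put $\epsilon=\sigma/(M+1)$.

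Let $\chi$ be a function of $q'-q$ with values in $[0,1]$, supported in $[\delta/2,1-\delta/2]$ and equal to $1$ on $[\delta,1-\delta]$. Define $\tilde h$ on $\R^2$ by
\[
\tilde h=h\ \text{ for }\ \delta\le q'-q\le1-\delta,\qquad\partial_1\partial_2\tilde h=\chi\,\partial_1\partial_2h+\epsilon(1-\chi).
\]
Both $-\partial_1\tilde h$ and $\partial_2\tilde h$ have the form $-\epsilon(q'-q)+O(1)$. Thus $\tilde h$ generates, by~\eqref{eq:twist}, a diffeomorphism $g$ of the plane which descends to the cylinder. Integrating $\partial_1\partial_2\tilde h$ in $q$, we get
\begin{equation}\label{eq:inside}
(q',p')=g(q,p)\in A'\qquad\text{whenever }-M\le q'-q\le1+M .
\end{equation}
Put $g_s=\tilde k_s\circ g$.

We claim that for each small $\rho>0$ there is $\kappa>0$, the same for all $s$ and all small $\delta$, with the following property: $g_s$ maps $\{p\ge1-\kappa\}$ into $\{p\ge1-\rho\}$, and increases $q$ there by at most $\rho$. Choose $\kappa_1<\rho/2$ such that all $k_s$ move the points with $p\ge1-\kappa_1$ by less than $\rho/2$. Choose $d_0<\rho/2$ such that $\partial_2h\ge1-\kappa_1$ when $q'-q=d_0$. Choose $\kappa$ such that $-\partial_1h\le1-\kappa$ when $q'-q=d_0$.

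Let $\delta<d_0$ and $p\ge1-\kappa$. By the twist condition, $(q',p')=g(q,p)$ satisfies $q'-q\le d_0$ and $p'\ge1-\kappa_1$. The line $\{p=1-\kappa_1\}$ lies in $A'$, so $\tilde k_s$ maps the half-plane above it into $\{p\ge1-\rho\}$. If $q'-q\ge-M$, then by~\eqref{eq:inside} the total displacement is at most $d_0+\rho/2$. If $q'-q<-M$, it is negative. This proves the claim.

Apply the claim $n$ times, together with its analogue at the lower boundary. We find $\kappa>0$, independent of $\delta$, such that in $n$ steps an orbit starting in $\{p\ge1-\kappa\}$ advances by less than $1$, and an orbit starting in $\{p\le-1+\kappa\}$ advances by more than $n-1$. So all $(w,n)$-orbits of $g_s$ lie in $\{|p|<1-\kappa\}$. Now fix $\delta$ so small that all steps of $\psi_L$ on this set, and all steps of points of $\mathcal N$, lie in $[\delta,1-\delta]$. Then every $(w,n)$-orbit of $g_s$ is an orbit of $k_s\psi_L$, untouched by the modifications. Put
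\[
F(q)=\sum_{i=1}^n\tilde h(q_i,q_{i+1}).
\]

\emph{(b) Generating functions.} We use Chaperon's method of broken geodesics~\cite{Chaperon}. Write $\tilde k_s$ as the composition of the maps $\tilde k_{js/N}\tilde k_{(j-1)s/N}^{-1}$, $1\le j\le N$. For large $N$ they are $C^1$-close to the identity. Each has a compactly supported generating function $W_{j,s}(q,p')$, with $q'-q=\partial_2W_{j,s}$ and $p-p'=\partial_1W_{j,s}$. Put $x_{iN}=q_{i+1}$ and
\[
G_s=\sum_{i=1}^n\Big[\tilde h(q_i,x_{i0})+\sum_{j=1}^N\big(y_{ij}(x_{ij}-x_{i,j-1})-W_{j,s}(x_{i,j-1},y_{ij})\big)\Big].
\]
In the variables $q$, $y$ and $\xi_{ij}=x_{ij}-x_{i,j-1}$, this is a function on $X_{w,n}\times\R^{2nN}$. Its critical points correspond to the $(w,n)$-orbits $z_1,\dots,z_n$ of $g_s$, and its critical values are their actions. By the Hamilton--Jacobi equation, $\partial_sG_s=-\sum_i\widetilde H_s(z_i)$ at a critical point.

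The sets $\{\|\nabla G_s\|\le1\}$ lie in a common compact set. Indeed, on them all $\xi_{ij}$ are bounded, and all the momenta $y_{ij}$, $-\partial_1\tilde h$, $\partial_2\tilde h$ differ by bounded amounts. Then the steps $x_{i0}-q_i$ differ by bounded amounts, while their sum is $w+O(1)$. So the steps and the momenta are bounded.

Consider the vector field $-\partial_sG_s\cdot\nabla G_s/\|\nabla G_s\|^2$, cut off in a small neighborhood of the critical set. It is bounded, because $\partial_sG_s$ is bounded. Along its flow, $G_s$ changes only inside this neighborhood, where $|\partial_sG_s|$ exceeds $n\max|H_s|$ by at most an arbitrarily small amount. So the time-one map $\Theta$ satisfies
\[
|G_1\circ\Theta-G_0|\le n\eta .
\]
Next, $G_0=F(q)+\langle y-a(q,\xi),\xi\rangle$ for a smooth map $a$. After a change of the variable $y$, this is the sum of $F$ and a nondegenerate quadratic form. By the Thom isomorphism, $G_0$ and $F$ have the same essential values. It follows that $G_1$ has a critical value within $2n\eta$ of every $n\eta$-essential value of $F$.

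\emph{(c) Actions.} Let $\lambda=p\,dq$, and let $V_s$ be the vector field of $H_s$. Regard $h$ as a function on $A$, and put
\[
\mathcal A=h+\int_0^1(\lambda(V_s)-H_s)\circ k_s\psi_L\,ds .
\]
This is a primitive of $(k_1\psi_L)^*\lambda-\lambda$. By (a), the critical values of $G_1$ are sums of $\mathcal A$ over $(w,n)$-orbits of $k_1\psi_L=\Phi\psi_K\Phi^{-1}$. Since $\Phi$ preserves the area between an essential circle and each end of $A$, we have $\Phi^*\lambda-\lambda=df$ for some $f$. If $h_K$ is the chord length in $K$, it follows that
\[
\mathcal A\circ\Phi=h_K+f\circ\psi_K-f+c
\]
for a constant $c$, which does not depend on $w$ and $n$. So each critical value of $G_1$ equals $nc$ plus the length of a $(w,n)$-orbit in $K$.

It remains to show that $|c|\le2\eta$. Carry out the construction with $w=1$ and any period $n'\ge2$. The corresponding function $F$ tends to $-\infty$ at infinity. By (a) with $s=0$, its maximum is the length of a $(1,n')$-orbit in $L$. This maximum is $B$-essential for every $B$, as the relative fundamental class shows. Orbits with $w=1$ have length in $[0,1]$ in both tables. So (b) gives $n'|c|\le1+2n'\eta$. Let $n'\to\infty$.
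\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In case (ii), $L$ has perimeter $1$. In case (i), $L$ and $P$ have the same diameter, since the largest finite endpoint of $\C_2$ is twice the diameter. So the perimeter of $L$ is bounded. By Lemma~\ref{lem:finite}, it suffices to show that every visible value $t$ of $L$ lies in the closed set $\Spec(P)$.

Let $n$ and $D^\pm$ be as in Definition~\ref{def:visible}, and let $B>0$ be small. In case (i), Remark~\ref{rem:visible} shows that $t$ lies within $2B$ of an endpoint of $\C_n(L)=\C_n(P)$. By Theorem~\ref{thm:count}, this endpoint belongs to $\Spec(P)$.

In case (ii), take tables $K_i\to P$ and $L_i\to L$ from the definition. Along a subsequence, the arc-length parametrizations of $\partial L_i$ converge uniformly to one of $\partial L$. Thus $|F_{L_i,n}-F_{L,n}|<B$ for large $i$. Apply Lemma~\ref{lem:hofer} with $\eta=B/n$ and $\mathcal N=D^-\cup D^+$, and use Remark~\ref{rem:visible}. For large $i$ we get an $n$-periodic trajectory in $K_i$ whose length is within $4B$ of $t$.

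A subsequence of these trajectories converges to some $x\in(\partial P)^n$. Near an interior point of a side, the normals of $K_i$ converge to the normal of this side. So each reflection there changes the component of the velocity along the side by $o(1)$. Therefore either $F_{P,n}(x)=0$, or all clusters of $x$ inside the sides are balanced. By Remark~\ref{rem:balanced}, $t$ lies within $4B$ of $\Spec(P)$.

In both cases we finish by letting $B\to0$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

The proof of Theorem~\ref{thm:finite} uses only the set of endpoints of the barcodes. It ignores their degrees and their pairing into bars, as well as the linking numbers of periodic orbits.

\begin{question}
Are two convex polygons congruent if they have the same barcodes, or if they are approximately conjugate?
\end{question}

Theorem~\ref{thm:count} concerns the barcodes of generating functions. We have not shown that these barcodes are invariants of approximate conjugacy.

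\begin{question}
Do approximately conjugate polygons have the same numbers $N(j,t)$?
\end{question}

A recent preprint of Forni~\cite{Forni}, which we do not use, states that every polygon has a periodic trajectory. Theorem~\ref{thm:count} does not produce one. It shows that the existence of one is equivalent to the following: for some $n$ and $t>0$, the number $e_1(kn,kt)$ is not divisible by $k$ for any large prime $k$.

\begin{question}
Can this property be established by symplectic methods?
\end{question}

Closed paths made of diagonals also appear in the wave trace of a polygon, as diffractive orbits. There, contributions of equal length may cancel, which cannot happen to the visible values of a barcode.

\begin{question}
Can Corollary~\ref{cor:livsic} be used to show that only finitely many convex polygons share a given Dirichlet spectrum?
\end{question}

Finally, the finite model of Section~\ref{sec:count} has an analogue for convex polytopes, but the zigzags of Section~\ref{sec:trans} use the fact that a trajectory has two sides.

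\begin{question}
Do Theorems~\ref{thm:equi} and~\ref{thm:finite} hold for convex polytopes in higher dimensions?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA}
S.~Aubry and G.~Abramovici.
Chaotic trajectories in the standard map. The concept of anti-integrability.
\emph{Physica D}, 43:199--219, 1990.

\bibitem{BKOP}
M.~Berezovik, K.~Kliakhandler, Y.~Ostrover, and L.~Polterovich.
Billiards and Hofer's geometry. arXiv:2507.04767.

\bibitem{BM}
S.~V. Bolotin and R.~S. MacKay.
Periodic and chaotic trajectories of the second species for the $n$-centre problem.
\emph{Celestial Mechanics and Dynamical Astronomy}, 77:49--75, 2000.

\bibitem{BGKT}
M.~Boshernitzan, G.~Galperin, T.~Kr\"uger, and S.~Troubetzkoy.
Periodic billiard orbits are dense in rational polygons.
\emph{Transactions of the American Mathematical Society}, 350:3523--3535, 1998.

\bibitem{Chaperon}
M.~Chaperon.
Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens.
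\emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 298:293--296, 1984.

\bibitem{DKW}
J.~De~Simoi, V.~Kaloshin, and Q.~Wei.
Dynamical spectral rigidity among $\Z_2$-symmetric strictly convex domains close to a circle.
\emph{Annals of Mathematics}, 186:277--314, 2017.

\bibitem{DELS}
M.~Duchin, V.~Erlandsson, C.~J. Leininger, and C.~Sadanand.
You can hear the shape of a billiard table: symbolic dynamics and rigidity for flat surfaces.
\emph{Commentarii Mathematici Helvetici}, 96:421--463, 2021.

\bibitem{Forni}
G.~Forni.
Existence of a periodic orbit for billiards in polygons. arXiv:2606.10102.

\bibitem{GKT}
G.~Galperin, T.~Kr\"uger, and S.~Troubetzkoy.
Local instability of orbits in polygonal and polyhedral billiards.
\emph{Communications in Mathematical Physics}, 169:463--473, 1995.

\bibitem{Gruber}
P.~M. Gruber.
Convex billiards.
\emph{Geometriae Dedicata}, 33:205--226, 1990.

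\bibitem{Gueritaud}
F.~Gu\'eritaud.
Veering triangulations and Cannon--Thurston maps.
\emph{Journal of Topology}, 9:957--983, 2016.

\bibitem{Katok}
A.~Katok.
The growth rate for the number of singular and periodic orbits for a polygonal billiard.
\emph{Communications in Mathematical Physics}, 111:151--160, 1987.

\bibitem{KMS}
S.~Kerckhoff, H.~Masur, and J.~Smillie.
Ergodicity of billiard flows and quadratic differentials.
\emph{Annals of Mathematics}, 124:293--311, 1986.

\bibitem{Lazutkin}
V.~F. Lazutkin.
The existence of caustics for a billiard problem in a convex domain.
\emph{Mathematics of the USSR-Izvestiya}, 7:185--214, 1973.

\bibitem{Livsic}
A.~N. Liv\v sic.
Homology properties of Y-systems.
\emph{Mathematical Notes}, 10:758--763, 1971.

\bibitem{PRSZ}
L.~Polterovich, D.~Rosen, K.~Samvelyan, and J.~Zhang.
\emph{Topological persistence in geometry and analysis}.
American Mathematical Society, 2020.

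\bibitem{PS}
L.~Polterovich and E.~Shelukhin.
Autonomous Hamiltonian flows, Hofer's geometry and persistence modules.
\emph{Selecta Mathematica}, 22:227--296, 2016.

\bibitem{Vig}
A.~Vig.
Compactness of marked length isospectral sets of Birkhoff billiard tables. arXiv:2310.05426.

\end{thebibliography}

\end{document}
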